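\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sg}{\mathscr{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}

\title{Minimality and Gluing with Growing Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-minimal system is known to have positive topological entropy if its orbit segments of length $n$ can be glued with gaps that are bounded, or of size $o(n)$. We show that the critical size of the gaps is essentially $n\ln n$. Gaps of size $O(n\ln n/(\ln\ln n)^\eta)$ suffice for any $\eta>0$. For expansive or zero-dimensional systems a small multiple of $n\ln n$ suffices, while $8n\ln n$ does not. We also characterize the zero-entropy systems with gaps $o(n)$. They are uniformly rigid but need not be equicontinuous, which answers a question of Sun.
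\end{abstract}

\maketitle

\section{Introduction}

The gluing orbit property \cite{BV,CT,TS} asks that any sequence of orbit segments be shadowed by one orbit, with transition times that are bounded but cannot be prescribed. Unlike Bowen's specification property \cite{Bowen}, it allows zero entropy. Sun proved in \cite[Theorem 1.1]{Sun19} that a non-minimal system with this property has positive topological entropy, and in \cite{Sun20} that the zero-entropy systems with this property are exactly the minimal rotations.

In this article the transition times may grow with the length of the segments. Let $G(n,\ep)$ be the least bound on the gaps with which every sequence of segments of length $n$ can be $\ep$-shadowed (Definition \ref{defG}). The gluing orbit property makes $G(n,\ep)$ bounded in $n$. The condition $G(n,\ep)=o(n)$ is the \emph{strict approximate product property}, and Sun extended his dichotomy to it in \cite[Theorem 1.3]{Sun21}. To our knowledge this is the weakest growth condition under which the dichotomy was known. We show that it still holds when the gaps are much longer than the segments.

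\begin{theorem}\label{main}
Assume that $(X,f)$ is not minimal and that there is $\eta>0$ such that, for every $\ep>0$,
\begin{equation}\label{growth}
G(n,\ep)=O\left(\frac{n\ln n}{(\ln\ln n)^{\eta}}\right)\quad\text{as }n\to\infty.
\end{equation}
Then $h(f)>0$.
\end{theorem}

The implied constant may depend on $\ep$, and the proof uses just one small value of $\ep$. For two standard classes of systems the double logarithm can be removed.

\begin{theorem}\label{mainexp}
Let $X$ be totally disconnected, or let $f$ be an expansive homeomorphism. Assume that $(X,f)$ is not minimal and that, for every $\ep>0$,
$$\limsup_{n\to\infty}\frac{G(n,\ep)}{n\ln n}<\frac1{2500}.$$
Then $h(f)>0$.
\end{theorem}

\begin{theorem}\label{sharp}
There is a non-minimal subshift of $\{0,1\}^{\ZZ}$ with zero topological entropy such that, for every $\ep>0$,
$$\limsup_{n\to\infty}\frac{G(n,\ep)}{n\ln n}<8.$$
\end{theorem}

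So Theorem \ref{mainexp} is optimal up to the value of the constant, and Theorem \ref{main} fails for $\eta=0$. We do not know whether $G(n,\ep)=o(n\ln n)$ suffices for arbitrary systems. Thresholds for gap functions have been studied for other questions, such as intrinsic ergodicity \cite{Pavlov} and computability of entropy \cite{GH}; see also \cite{LTY}. In those works the gaps can be prescribed.

The proofs in \cite{Sun19,Sun21} show that different sequences of segments are shadowed by separated orbits. This cannot be expected here, since a single gap has room for many segments. We argue instead that zero entropy forces some orbits to contain many different segments at once, and that one orbit has room to do so at only a limited number of scales. Using many scales, we turn a family of essentially different orbits into a larger one. Repeating this step gives a contradiction.

Next we consider what remains of the classification in \cite{Sun20} when the gaps are unbounded. After Theorem 1.3 of \cite{Sun21}, Sun asks whether zero entropy implies uniform rigidity or equicontinuity under the tempered gluing orbit property or the strict approximate product property. We answer both parts. Let $D(n,\ep)$ be the time within which every orbit begins to $\ep$-shadow any given segment of length $n$ (Definition \ref{defD}).

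\begin{theorem}\label{rigid}
For a system $(X,f)$ the following are equivalent:
\begin{enumerate}
\item $h(f)=0$ and $(X,f)$ has the strict approximate product property.
\item $h(f)=0$ and $(X,f)$ has the tempered gluing orbit property.
\item $D(n,\ep)=o(n)$ for every $\ep>0$.
\end{enumerate}
Every such system is uniformly rigid.
\end{theorem}

\begin{theorem}\label{torus}
Let $g:\ZZ^+\to[1,\infty)$ tend to infinity. There is a real-analytic diffeomorphism of $\TT^2$ that satisfies the conditions of Theorem \ref{rigid}, is not equicontinuous, and has
$$G(n,\ep)\le D(n,\ep)\le g(n)$$
for every $\ep>0$ and all sufficiently large $n$.
\end{theorem}

Thus the equicontinuity obtained in \cite{Sun20} is lost under any unbounded growth of the gaps. Uniform rigidity is lost at linear growth (Example \ref{fib}), and minimality near $n\ln n$.

Section 2 fixes the definitions. Theorems \ref{main} and \ref{mainexp} are proved in Section 3, and Theorem \ref{rigid} in Section 4. Section 5 contains the examples that prove Theorems \ref{sharp} and \ref{torus}. Section 6 extends Theorem \ref{main} to semiflows.

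\section{Preliminaries}

A \emph{system} $(X,f)$ is a continuous map $f$ of a compact metric space $(X,d)$. It is \emph{minimal} if all forward orbits are dense; for homeomorphisms this agrees with the two-sided definition. It is \emph{equicontinuous} if the family $\{f^n\}_{n\ge0}$ is equicontinuous, and \emph{uniformly rigid} \cite{GM} if $f^{k_i}$ converges uniformly to the identity for some $k_i\to\infty$. Intervals of times are intervals of integers, except in Section 6.

Put $d_n(x,y)=\max_{0\le k<n}d(f^kx,f^ky)$. A set is \emph{$(n,\ep)$-separated} if $d_n(x,y)>\ep$ for all distinct $x,y$ in it, and $s(n,\ep)$ is the largest size of such a set. The topological entropy is
$$h(f)=\sup_{\ep>0}\limsup_{n\to\infty}\frac{\ln s(n,\ep)}n.$$

Our notation for shadowing follows \cite{Sun19,Sun20}.

\begin{definition}
An \emph{orbit sequence} is a finite or infinite sequence $\sC=\{(x_j,m_j)\}$ in $X\times\ZZ^+$. A \emph{gap} is a sequence $\sg=\{t_j\}$ in $\ZZ^+$. They determine the \emph{starting times}
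$$s_1=0,\qquad s_{j+1}=s_j+m_j+t_j-1.$$
A point $z$ \emph{$\ep$-shadows} $\sC$ with gap $\sg$ if $d_{m_j}(f^{s_j}z,x_j)\le\ep$ for all $j$. When every $m_j$ equals $n$, we say that $z$ $\ep$-shadows the \emph{$n$-segments} of $x_1,x_2,\dots$
\end{definition}

\begin{definition}\label{defG}
$G(n,\ep)$ is the least $M\in\ZZ^+$ such that the $n$-segments of every finite sequence of points can be $\ep$-shadowed with $\max\sg\le M$. It is $\infty$ if there is no such $M$.
\end{definition}

The same $M$ works for infinite sequences. Indeed, the pairs $(z,\sg)$ that work for the first $k$ segments form a decreasing sequence of nonempty closed subsets of the compact space $X\times\{1,\dots,M\}^{\ZZ^+}$.

\begin{definition}[cf. \cite{Sunie,Sun21}]
The system has the \emph{tempered gluing orbit property} if for every $\ep>0$ there is a nondecreasing function $\Phi_\ep(n)=o(n)$ such that every orbit sequence can be $\ep$-shadowed with $t_j\le\Phi_\ep(m_{j+1})$ for all $j$. The \emph{gluing orbit property} is the case of constant $\Phi_\ep$. The system has the \emph{strict approximate product property} if $G(n,\ep)=o(n)$ for every $\ep>0$.
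\end{definition}

\begin{definition}\label{defD}
$D(n,\ep)$ is the least $M\in\ZZ^+\cup\{\infty\}$ such that for all $x,y\in X$ there is $r\in[0,M)$ with $d_n(f^rx,y)\le\ep$. We set $D(n,\ep)=\infty$ also when some pair $x,y$ admits no such $r$.
\end{definition}

The following lemma is Bowen's counting argument combined with a pigeonhole on the gaps. Estimates of this kind are standard for bounded gaps (cf. \cite{CT}).

\begin{lemma}\label{count}
If $h(f)=0$, then $s(n,3\ep)\le G(n,\ep)$ for all $n$ and $\ep$.
\end{lemma}

\begin{proof}
Suppose that $M=G(n,\ep)<\infty$ and let $E$ be $(n,3\ep)$-separated. For each $\xi\in E^k$ choose a point $z_\xi$ that $\ep$-shadows the $n$-segments of $\xi$ with gap in $\{1,\dots,M\}^{k-1}$. At least $(|E|/M)^k$ of the sequences $\xi$ have the same gap, and the corresponding points are $(k(n+M),\ep)$-separated. Hence $0=h(f)\ge\ln(|E|/M)/(n+M)$, so $|E|\le M$.
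\end{proof}

\section{Positive Entropy}

For $x\in X$, $m\in\ZZ^+$ and $\theta>0$, consider the following neighborhood of the whole forward orbit of $x$:
$$V(x,m,\theta)=\{z\in X: d_m(z,f^ax)\le\theta\text{ for some }a\ge0\}.$$

\begin{definition}
The \emph{multiplicity} at $(m,\theta)$ of a finite nonempty family $(x_i)_{i\in I}$ of points is
$$\Delta=\max_{z\in X}\bigl|\{i\in I: z\in V(x_i,m,\theta)\}\bigr|.$$
We call it an \emph{$(m,\theta,\kappa)$-family} if $|I|\ge\kappa\Delta$.
\end{definition}

Since $\Delta\ge1$, such a family has at least $\kappa$ members. The property persists if $m$ is increased or if $\theta$ or $\kappa$ is decreased.

Until the end of the proof of Proposition \ref{amplify} we fix $\ep>0$, write $P(n)=n+G(n,\ep)$, and assume that
\begin{equation}\label{standing}
P(n)\le n\log_2n\quad\text{for all large }n.
\end{equation}
We always shadow $n$-segments with $\max\sg\le G(n,\ep)$, so consecutive starting times differ by less than $P(n)$. For $L\in\ZZ^+$ put
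$$\cN_L=\{2^\ell: L<\ell\le2L\},\qquad\omega_L=\max_{n\in\cN_L}\frac{P(n)}n.$$
Then $|\cN_L|=L$. For large $L$ we have $\omega_L\le2L$, and $P(n)\le2L\cdot4^L$ for $n\in\cN_L$.

If $(X,f)$ is not minimal, there are $x,y\in X$ and $\delta>0$ with
\begin{equation}\label{avoid}
d(f^kx,y)\ge\delta\quad\text{for all }k\ge0.
\end{equation}
As in \cite{Sun19}, we start by gluing the orbit of $x$ to the point that it avoids.

\begin{lemma}\label{base}
Assume \eqref{avoid} and $\ep<\delta/6$. For every large $L$ there is a $\bigl(2^{3L},\delta/3,L/(2\log_2L)\bigr)$-family.
\end{lemma}

\begin{proof}
Let $T=2^{3L}$, with $L$ so large that $T\ge3P(n)$ for all $n\in\cN_L$. For $n\in\cN_L$ let $z_n$ $\ep$-shadow the $n$-segments of $x,y,x,y,\dots$ Any $2P(n)$ consecutive nonnegative integers include a starting time of a segment of $x$ and one of a segment of $y$.

For $z\in X$, let $b(z)$ be the length of the longest interval in $[0,T)$ on which $d(f^tz,y)\ge\delta/2$. Suppose that $d_T(z,f^az_n)\le\delta/3$, and let $t\in[0,T)$. If $a+t$ is the starting time of a segment of $y$, then $d(f^tz,y)\le\delta/3+\ep<\delta/2$. If $a+t$ lies in a segment of $x$, then $d(f^tz,y)\ge\delta-\delta/3-\ep>\delta/2$. Therefore
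$$n\le b(z)<2P(n)\le4Ln.$$
For a given $z$, at most $3+\log_2L\le2\log_2L$ powers of two satisfy these inequalities. This bounds the multiplicity of $(z_n)_{n\in\cN_L}$ at $(T,\delta/3)$.
\end{proof}

For the next two lemmas, fix an $(m,\theta,\kappa)$-family $(x_i)_{i\in I}$ and let $\Delta$ be its multiplicity at $(m,\theta)$. For $n\ge m$, $\rho>0$, $z\in X$ and an interval $J$ of nonnegative integers, let
$$A_{n,\rho}(z,J)=\{i\in I: d_n(f^sz,x_i)\le\rho\text{ for some }s\in J\}.$$
If $\rho\le\theta$ and $J$ is a single time, this set has at most $\Delta$ elements. Call $J$ \emph{rich} if $|A_{n,\rho}(z,J)|\ge2\Delta$. Let $Q_{n,\rho}(z,T)$ be the largest number of pairwise disjoint rich intervals in $[0,T-n]$. The triangle inequality gives
\begin{equation}\label{perturb}
d_T(z,z')\le\beta\quad\Longrightarrow\quad Q_{n,\rho+\beta}(z',T)\ge Q_{n,\rho}(z,T).
\end{equation}
Also, if the intervals $[a_p,a_p+W)$ are pairwise disjoint and lie in $[0,T)$, then
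\begin{equation}\label{superadd}
Q_{n,\rho}(z,T)\ge\sum_pQ_{n,\rho}(f^{a_p}z,W).
\end{equation}

The first lemma says that different scales $n$ compete for room on an orbit.

\begin{lemma}\label{packing}
Let $\cN$ be a set of powers of two in $[2m,T]$. For every $z\in X$,
$$\sum_{n\in\cN}n\,Q_{n,\theta}(z,T)\le4T.$$
\end{lemma}

\begin{proof}
Let $B_i=\{t\in[0,T): f^tz\in V(x_i,m,\theta)\}$. Each time belongs to at most $\Delta$ of these sets, so $\sum_i|B_i|\le\Delta T$. A \emph{block} is a pair $(i,B)$ in which $B$ is a maximal interval of $B_i$, and its length is $|B|$.

Let $n\in\cN$ and let $J\subset[0,T-n]$ be a rich interval for $(n,\theta)$, with left endpoint $a$. At least $\Delta$ indices $i\in A_{n,\theta}(z,J)$ satisfy $a\notin B_i$. For such an $i$, choose $s\in J$ with $d_n(f^sz,x_i)\le\theta$. Then $[s,s+n-m]\subset B_i$. So $s$ lies in a block $(i,B)$ of length greater than $n/2$, and this block begins in $J$ because $a\notin B_i$. Disjoint intervals $J$ give different blocks. Hence there are at least $\Delta Q_{n,\theta}(z,T)$ blocks longer than $n/2$.

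The powers of two that are less than $2|B|$ have sum less than $4|B|$. It follows that
$$\Delta\sum_{n\in\cN}n\,Q_{n,\theta}(z,T)\le4\sum_{(i,B)}|B|\le4\Delta T.\qedhere$$
\end{proof}

The second lemma says that if there are few orbits, then some orbit has many rich intervals in every long stretch of time.

\begin{lemma}\label{richorbit}
Suppose that $\kappa\ge100$, $\theta\ge4\ep$, $n\ge m$ and $P=P(n)<\infty$. Let $N\in\ZZ^+$ satisfy $s(NP,3\ep)<2^N$. Then there is $z_n\in X$ such that
$$Q_{n,7\ep}(f^az_n,T)\ge\frac{\kappa T}{80P}\quad\text{for all }a\ge0\text{ and }T\ge2NP.$$
\end{lemma}

\begin{proof}
Put $W=NP$ and let $F$ be a maximal $(W,3\ep)$-separated set. Then $|F|<2^N$, and every point is within $3\ep$ of $F$ in the metric $d_W$. Say that $w\in F$ \emph{carries} a word $\xi\in I^N$ if there are times $0\le r_1<\dots<r_N\le W-n$ with $d_n(f^{r_j}w,x_{\xi_j})\le4\ep$ for all $j$. Call $w$ \emph{poor} if $Q_{n,4\ep}(w,W)\le\kappa N/20$.

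We count the words carried by a poor point $w$. Write $Q=Q_{n,4\ep}(w,W)$. Scan $[0,W-n]$ from left to right, and make a cut as soon as the current interval becomes rich. This gives at most $Q+1$ intervals $J$. Each has $|A_{n,4\ep}(w,J)|<3\Delta$, since one more time adds at most $\Delta$ indices. A word carried by $w$ is specified by the nondecreasing map that sends $j$ to the interval $J$ containing $r_j$, together with a choice of $\xi_j\in A_{n,4\ep}(w,J)$ for each $j$. So the number of these words is at most
$$\binom{N+Q}{N}(3\Delta)^N\le\Bigl(3e\Delta\bigl(1+\tfrac{\kappa}{20}\bigr)\Bigr)^N\le\Bigl(\frac{\kappa\Delta}2\Bigr)^N\le\Bigl(\frac{|I|}2\Bigr)^N,$$
where we used $\kappa\ge100$. As $|F|<2^N$, some word $\xi\in I^N$ is carried by no poor point.

Let $z_n$ $\ep$-shadow the $n$-segments of the periodic sequence
$$x_{\xi_1},\dots,x_{\xi_N},x_{\xi_1},\dots,x_{\xi_N},\dots,$$
with starting times $s_j$. For $p\ge0$ put $u_p=s_{pN+1}$. Then $u_0=0$ and $u_{p+1}-u_p<W$, and the $N$ segments that start at $s_{pN+1},\dots,s_{pN+N}$ lie in $[u_p,u_p+W)$. Choose $w\in F$ with $d_W(w,f^{u_p}z_n)\le3\ep$. This point carries $\xi$, so it is not poor. By \eqref{perturb},
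$$Q_{n,7\ep}(f^{u_p}z_n,W)>\frac{\kappa N}{20}\quad\text{for every }p\ge0.$$
Any $2W$ consecutive nonnegative integers contain some interval $[u_p,u_p+W)$. Hence $[a,a+T)$ contains $\lfloor T/(2W)\rfloor\ge T/(4W)$ disjoint intervals of this form. Now \eqref{superadd} gives the bound $\frac{T}{4W}\cdot\frac{\kappa N}{20}=\frac{\kappa T}{80P}$.
\end{proof}

Together the two lemmas produce a new family from a given one.

\begin{proposition}\label{amplify}
Assume \eqref{standing} and $h(f)=0$. There is $L_*$, depending only on the system and $\ep$, with the following property. If $L\ge L_*$, $\theta>7\ep$, $\kappa\ge100$ and a $(2^L,\theta,\kappa)$-family exists, then there is a
$$\Bigl(2^{3L},\ \theta-7\ep,\ \frac{\kappa L}{320\,\omega_L}\Bigr)\text{-family}$$
with exactly $L$ members.
\end{proposition}

\begin{proof}
Put $m=2^L$, $N=5L$ and $T=2^{3L}$. For large $L$ and $n\in\cN_L$ we have $2^L\le NP(n)\le10L^2\cdot4^L\le T/2$. By Lemma \ref{count} and \eqref{standing},
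$$s(NP(n),3\ep)\le G(NP(n),\ep)\le(NP(n))^2\le100L^4\cdot16^L<2^N,$$
again for large $L$. These requirements determine $L_*$.

Apply Lemma \ref{richorbit} to the given family to obtain a point $z_n$ for each $n\in\cN_L$. If $z\in V(z_n,T,\theta-7\ep)$, then by \eqref{perturb},
$$n\,Q_{n,\theta}(z,T)\ge\frac{n\kappa T}{80P(n)}\ge\frac{\kappa T}{80\,\omega_L}.$$
Since $\cN_L\subset[2m,T]$, Lemma \ref{packing} shows that for a given $z$ this holds for at most $320\,\omega_L/\kappa$ values of $n$. This bounds the multiplicity of $(z_n)_{n\in\cN_L}$ at $(T,\theta-7\ep)$.
\end{proof}

Theorem \ref{main} follows from the next statement, which involves a single scale $\ep$.

\begin{proposition}\label{onescale}
Assume \eqref{avoid}. Let $\eta>0$, let $R>1/\eta$ be an integer, and let $0<\ep<\delta/(21R)$. If \eqref{growth} holds for this $\ep$, then $h(f)>0$.
\end{proposition}

\begin{proof}
Suppose that $h(f)=0$. By \eqref{growth}, condition \eqref{standing} holds, and there is $C>0$ with $\omega_L\le CL/(\ln L)^\eta$ for all large $L$. Take $L$ large and put
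$$L_r=3^rL,\qquad\kappa=\frac{L}{2\log_2L}\ge100,\qquad\lambda=\frac{(\ln L)^\eta}{320C}\ge1.$$
Then $L_r/(320\,\omega_{L_r})\ge\lambda$ for every $r\ge0$. Lemma \ref{base} gives a $(2^{L_1},\delta/3,\kappa)$-family. Apply Proposition \ref{amplify} successively with $L_1,\dots,L_R$, which is allowed because $7R\ep<\delta/3$. We obtain a $(2^{L_{R+1}},\delta/3-7R\ep,\kappa\lambda^R)$-family with $L_R$ members. Hence $\kappa\lambda^R\le3^RL$, that is,
$$(\ln L)^{R\eta}\le2(960C)^R\log_2L.$$
Since $R\eta>1$, this is false for large $L$.
\end{proof}

Each application of Proposition \ref{amplify} lowers $\theta$ by $7\ep$, which is why we could use it only $R$ times. Under the assumptions of Theorem \ref{mainexp} this loss can be recovered.

\begin{proof}[Proof of Theorem \ref{mainexp}]
The hypothesis on $G$ concerns every $\ep$, so it does not depend on the choice of a compatible metric. If $X$ is totally disconnected, we embed it in $\{0,1\}^{\ZZ^+}$ and use a metric whose nonzero values are powers of $1/2$. Take $x,y,\delta$ as in \eqref{avoid}. There are $0<\theta'<\theta\le\delta/3$ and $k\ge0$ such that
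\begin{equation}\label{recover}
d_{2k+1}(z,z')\le\theta\quad\Longrightarrow\quad d(f^kz,f^kz')\le\theta'.
\end{equation}
In the totally disconnected case, take $k=0$, $\theta'=2^{-j}$ and $\theta=\frac32\theta'$ with $j$ large. In the expansive case, take $\theta$ below an expansivity constant and $\theta'=\theta/2$; then $k$ exists by compactness.

By \eqref{recover}, $z\in V(x',T+2k,\theta)$ implies $f^kz\in V(x',T,\theta')$, for any $x'$ and $T$. So every $(T,\theta',\kappa)$-family is a $(T+2k,\theta,\kappa)$-family.

Put $\ep=(\theta-\theta')/7<\delta/6$ and suppose that $h(f)=0$. The hypothesis gives \eqref{standing} and, for large $L$,
$$\omega_L\le1+\frac{2L\ln2}{2500}\le\frac L{1600}.$$
Also $2^{3L}+2k\le2^{4L}$ for large $L$. So for all large $L$ and all $\kappa\ge100$, Proposition \ref{amplify} turns a $(2^L,\theta,\kappa)$-family into a $(2^{4L},\theta,5\kappa)$-family with $L$ members.

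By Lemma \ref{base}, a $(2^L,\theta,100)$-family exists for arbitrarily large $L$. Starting from one, after $r$ steps we have a $(2^{4^rL},\theta,100\cdot5^r)$-family with $4^{r-1}L$ members. Thus $100\cdot5^r\le4^{r-1}L$ for all $r\ge1$, which is impossible.
\end{proof}

\section{Uniform Rigidity}

We first show that, in a system of zero entropy, any two segments of length $n$ agree up to a shift comparable to the gap.

\begin{lemma}\label{match}
Assume that $h(f)=0$ and $M=G(n,\ep)<\infty$. For all $x,y\in X$ there is an integer $r$ with $|r|<3M$ such that
$$d(f^{t+r}x,f^ty)\le3\ep\quad\text{whenever }t,\,t+r\in[0,n).$$
\end{lemma}

\begin{proof}
Suppose that this fails for $x,y$. In particular $x\ne y$. For $\xi\in\{x,y\}^N$, let $z_\xi$ $\ep$-shadow the $n$-segments of $\xi$ with $\max\sg\le M$ and starting times $s_j(\xi)$. Define
$$c_j(\xi)=\Bigl\lfloor\frac{s_j(\xi)-(j-1)n}{3M}\Bigr\rfloor,\qquad1\le j\le N.$$
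This sequence starts at $0$, has increments $0$ or $1$, and ends at a value at most $N/3$. The number of such sequences is at most
$$\sum_{i\le N/3}\binom Ni\le\sum_{i=0}^N\binom Ni2^{N/3-i}=\Bigl(\frac32\cdot2^{1/3}\Bigr)^N<1.9^N.$$
So at least $(2/1.9)^N$ words $\xi$ share the same sequence $(c_j)$.

Let $\xi\ne\xi'$ be two of them, say with $\xi_j=x$ and $\xi'_j=y$. Then $r=s_j(\xi')-s_j(\xi)$ satisfies $|r|<3M$. By assumption there is $t$ with $t,t+r\in[0,n)$ and $d(f^{t+r}x,f^ty)>3\ep$. At the time
$$u=s_j(\xi')+t=s_j(\xi)+t+r<N(n+M)$$
we get $d(f^uz_\xi,f^uz_{\xi'})>\ep$. Hence $s(N(n+M),\ep)\ge(2/1.9)^N$ for all $N$, which contradicts $h(f)=0$.
\end{proof}

\begin{proposition}\label{unifrigid}
Assume that $h(f)=0$ and that for every $\ep>0$ there is $n$ with $G(n,\ep)\le n/7$. Then $f$ is surjective and uniformly rigid.
\end{proposition}

\begin{proof}
Shadowing two segments shows that $f(X)$ comes within $\ep$ of every point, for every $\ep$. As $f(X)$ is compact, $f$ is surjective.

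Fix $\ep$ and $n$ with $M=G(n,\ep)\le n/7$. By Lemma \ref{count}, among $M+1$ consecutive iterates of a point, two are within $3\ep$ in the metric $d_n$. So there are $p\in X$ and $1\le k\le M$ with $d_n(p,f^kp)\le3\ep$.

Given $y\in X$, take $r$ from Lemma \ref{match} for the pair $p,y$, and let $t=3M$. The four times $t$, $t+k$, $t+r$ and $t+r+k$ lie in $[0,n)$. Therefore
\begin{align*}
d(f^ty,f^{t+k}y)\le{}&d(f^ty,f^{t+r}p)+d(f^{t+r}p,f^{t+r+k}p)\\
&+d(f^{t+r+k}p,f^{t+k}y)\le9\ep.
\end{align*}
Since $f^t$ is surjective, $d(z,f^kz)\le9\ep$ for all $z\in X$.

Letting $\ep\to0$, we find $k_i\ge1$ such that $f^{k_i}$ converges uniformly to the identity. Either $k_i\to\infty$, or some power of $f$ is the identity. In both cases $f$ is uniformly rigid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Clearly (2) implies (1).

Assume (1). By Proposition \ref{unifrigid}, $f$ is surjective and uniformly rigid. Let $n$ be so large that $M=G(2n,\ep)\le n/6$. Given $x,y\in X$, choose $y'$ with $f^{3M}y'=y$. Apply Lemma \ref{match} to $x,y'$ with segments of length $2n$. For $t\in[3M,3M+n)$, both $t$ and $t+r$ lie in $[0,2n)$. Hence $d_n(f^{3M+r}x,y)\le3\ep$, where $0<3M+r<6M$. This proves
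$$D(n,3\ep)\le6G(2n,\ep)=o(n),$$
so (3) holds.

Assume (3). The function $D(n,\ep)$ is nondecreasing in $n$, and so it is always finite. The first $D(n,\ep)$ points of any orbit are $\ep$-dense for $d_n$. Hence $s(n,2\ep)\le D(n,\ep)$, and $h(f)=0$. Any orbit sequence $\{(x_j,m_j)\}$ is $\ep$-shadowed by $x_1$ itself with $t_j\le D(m_{j+1},\ep)$. To see this, choose the gaps one after another, applying Definition \ref{defD} to the points $f^{s_j+m_j}x_1$ and $x_{j+1}$. So (2) holds.
\end{proof}

The last step also shows that $G(n,\ep)\le D(n,\ep)$ for every system.

\begin{corollary}
Let $X$ be infinite and let $(X,f)$ have the strict approximate product property. If $f$ is non-invertible, or topologically mixing, or an expansive homeomorphism, then $h(f)>0$.
\end{corollary}

\begin{proof}
Otherwise $f$ is surjective and uniformly rigid. Then it is injective, hence a homeomorphism. It is not mixing, because $f^{k_i}U\cap V=\emptyset$ for large $i$ whenever $U$ and $V$ are at positive distance. If it were expansive, $f^{k_i}$ would equal the identity for large $i$, and a periodic homeomorphism of an infinite compact space is not expansive.
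\end{proof}

\section{Examples}

\begin{example}[Proof of Theorem \ref{sharp}]
Transitive non-minimal subshifts with dense periodic points and zero entropy go back to Weiss \cite{Weiss}. We need one in which the periods are as short as possible.

Write $\cL_n(p)$ for the set of words of length $n$ that occur in $p\in\{0,1\}^\ZZ$, and put $n_k=8^k$. We construct periodic points $p_k$, $k\ge0$, each having a period $\ell_k\le2(k+1)8^k$, such that for all $k\ge1$:
\begin{enumerate}
\item[(a)] $\cL_{n_k}(p_j)\subset\cL_{n_k}(p_k)$ for $0\le j\le k$;
\item[(b)] $\cL_{n_k}(p_{k+1})\subset\cL_{n_k}(p_k)$.
\end{enumerate}
Let $p_0=0^\infty$ and $p_1=(0^81)^\infty$, with $\ell_0=1$ and $\ell_1=9$. Then (a) holds for $k=1$.

Suppose that $p_0,\dots,p_k$ have been chosen. Consider the Rauzy graph with vertex set $\cL_{n_k-1}(p_k)$ and edge set $\cL_{n_k}(p_k)$, in which each edge leads from its prefix to its suffix. Bi-infinite walks in this graph correspond to the sequences $p$ with $\cL_{n_k}(p)\subset\cL_{n_k}(p_k)$. By (a), each $p_j$ with $j\le k$ is given by repeating a closed walk $\gamma_j$ of length $\ell_j$. The walk $\gamma_k$ visits every vertex.

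For $0\le j\le k$, let $e_j$ be the least integer with $e_j\ell_j\ge\ell_j+n_{k+1}$. Traverse $\gamma_k$ once, and for each $j$ make a detour along $e_j$ consecutive copies of $\gamma_j$ at one visit of $\gamma_k$ to the initial vertex of $\gamma_j$. Let $p_{k+1}$ be the periodic point given by the resulting closed walk. Then (b) holds. The $j$-th detour spells a subword of $p_j$ of length at least $\ell_j+n_{k+1}$, which contains every word of $\cL_{n_{k+1}}(p_j)$. So (a) holds for $k+1$. The length of the new walk is
$$\ell_{k+1}\le\ell_k+\sum_{j=0}^k\bigl(2\ell_j+8^{k+1}\bigr)\le(k+1)8^k\Bigl(2+\frac{32}7+8\Bigr)\le2(k+2)8^{k+1}.$$
This completes the construction.

Let $X$ be the closure of the union of the orbits of all $p_k$ under the shift $\sigma$. It contains two different periodic orbits, so it is not minimal. By (a) and (b), for $k\ge1$ the words of length $n_k$ in $X$ are exactly those of $p_k$. There are at most $\ell_k$ of them, so the entropy is zero.

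Given $\ep>0$, choose $r\ge1$ such that points that agree on $[-r,r]$ are $\ep$-close. Let $k$ be least with $8^k\ge n+2r$. For every $x\in X$, the word $x_{-r}\cdots x_{n+r-1}$ occurs in $p_k$. So any $\ell_k$ consecutive integers include some $s$ with $d_n(\sigma^sp_k,x)\le\ep$. It follows that the $n$-segments of any sequence in $X$ are $\ep$-shadowed by a shift of $p_k$ with $\max\sg\le\ell_k$. Thus
$$G(n,\ep)\le\ell_k\le16(n+2r)\bigl(\log_8(n+2r)+2\bigr),$$
and $\limsup_nG(n,\ep)/(n\ln n)\le16/\ln8<8$.
\end{example}

\begin{example}[Proof of Theorem \ref{torus}]
We use a skew product of the type introduced by Furstenberg \cite{Fur}, built by successive conjugations as in \cite{AK}. The corrections to the conjugacy tend to zero, so the most recent one can always be ignored, but they are not square summable. We may assume that $g(n)\le\sqrt n$. Give $\TT^2=\RR^2/\ZZ^2$ the maximum metric, and enumerate the rationals as $r_1,r_2,\dots$

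We choose increasing sequences $q_k$ and $n_k$ of positive integers, and nested closed rectangles $B_k\subset B_0=[0,1]^2$ with nonempty interior. Write
$$\psi_j(u)=\frac{\sin(2\pi q_ju)}{\sqrt j},\qquad H_k(u,v)=\Bigl(u,\ v+\sum_{j<k}\psi_j(u)\Bigr).$$
At step $k\ge1$, the map $H_k$ and the rectangle $B_{k-1}$ are known. We make the following choices, in this order.
\begin{enumerate}
\item Take $\delta_k>0$ such that $d(x,y)\le\delta_k$ implies $d(H_kx,H_ky)\le1/k$.
\item The interior of $B_{k-1}$ contains a vector that defines a minimal translation. So there are $w_k\in\ZZ^+$ and a nonempty open set $U_k\subset B_{k-1}$ such that $\{r\gamma:0\le r<w_k\}$ is $\delta_k$-dense in $\TT^2$ for all $\gamma\in U_k$.
\item Take $n_k\ge w_k$ such that $g(n)\ge w_k$ for all $n\ge n_k$.
\item Take a fraction $a_k/q_k$ that is the first coordinate of a point of $U_k$. Then take $B_k\subset U_k$ such that all $(\alpha,\beta)\in B_k$ satisfy $\alpha\ne r_k$ and $|q_k\alpha-a_k|\le e^{-q_k}/n_k$.
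\end{enumerate}
Fix $(\alpha,\beta)\in\bigcap_kB_k$. Then $\alpha$ is irrational. For $t\ge0$ put
$$\varphi_t(u)=\sum_{j\ge1}\bigl(\psi_j(u+t\alpha)-\psi_j(u)\bigr),$$
and let $f(u,v)=(u+\alpha,\ v+\beta+\varphi_1(u))$. The Fourier coefficients of $\varphi_1$ at $\pm q_j$ are $O(e^{-q_j})$ and the others vanish, so $f$ is a real-analytic diffeomorphism. We have $f^t(u,v)=(u+t\alpha,\ v+t\beta+\varphi_t(u))$.

Let $S$ be the translation by $(\alpha,\beta)$, and let $f_k=H_kSH_k^{-1}$. Then $f_k^t$ is given by the same formula as $f^t$, with only the terms $j<k$ kept in $\varphi_t$. For $0\le t\le2n_{k+1}$ and all $x$,
$$d(f^tx,f_k^tx)\le\frac2{\sqrt k}+\sum_{j>k}2\pi t\,|q_j\alpha-a_j|\le\frac2{\sqrt k}+4\pi\sum_{j>k}e^{-q_j}=:b_k,$$
and $b_k\to0$. Given $x,y\in\TT^2$, by (2) there is $r\in[0,w_k)$ such that $S^rH_k^{-1}x$ is within $\delta_k$ of $H_k^{-1}y$. Since $S$ is an isometry, (1) gives $d(f_k^{t+r}x,f_k^ty)\le1/k$ for all $t$. If $n_k\le n<n_{k+1}$, then $n+r\le2n_{k+1}$, and therefore
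$$d_n(f^rx,y)\le\frac1k+2b_k.$$
So for every $\ep>0$ and all large $n$ we have $D(n,\ep)\le w_k\le g(n)$. In particular, condition (3) of Theorem \ref{rigid} holds.

It remains to show that $f$ is not equicontinuous. We have
$$\int_0^1\varphi_t(u)^2\,du=\sum_{j\ge1}\frac{1-\cos(2\pi q_jt\alpha)}j.$$
The terms are nonnegative, and the Ces\`aro averages in $t$ of the $j$-th term tend to $1/j$. Hence these integrals are unbounded in $t$. As $\varphi_t$ has mean zero, its oscillation is unbounded too.

If $f$ were equicontinuous, there would be $K\in\ZZ^+$ such that $\varphi_t(u)-\varphi_t(u')$ is within $1/4$ of an integer for all $t$, whenever $|u-u'|\le1/K$. By continuity in $u'$ this integer is $0$. Then the oscillation of every $\varphi_t$ would be at most $K/4$, a contradiction.
\end{example}

\begin{example}\label{fib}
The Fibonacci subshift is linearly recurrent \cite{DHS}: for some constant $C$, each of its words of length $n$ occurs in each of its words of length $Cn$. So it has zero entropy and $G(n,\ep)\le D(n,\ep)=O(n)$. It is an infinite subshift, so it is not uniformly rigid. Thus $1/7$ in Proposition \ref{unifrigid} cannot be replaced by an arbitrarily large constant.
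\end{example}

\section{The Semiflow Case}

In \cite{Sun19} semiflows required a separate argument. Since Proposition \ref{onescale} uses only one scale, we can pass to a time-$\tau$ map instead.

\begin{theorem}
Let $(f^t)_{t\ge0}$ be a continuous semiflow on $X$ that is not minimal, and let $\eta>0$. Assume that for every $\ep>0$ there is a function
$$\Gamma_\ep(T)=O\bigl(T\ln T/(\ln\ln T)^\eta\bigr)$$
with the following property for all large $T$. For any $x_1,\dots,x_k\in X$ there are $z\in X$ and real times $0=s_1<\dots<s_k$ such that, for all $j$,
$$T\le s_{j+1}-s_j\le T+\Gamma_\ep(T)\quad\text{and}\quad\max_{0\le t\le T}d(f^{s_j+t}z,f^tx_j)\le\ep.$$
Then the semiflow has positive topological entropy.
\end{theorem}

\begin{proof}
Choose $x,y\in X$ and $\delta>0$ with $d(f^tx,y)\ge\delta$ for all $t\ge0$. Fix $R$ and $\ep$ as in Proposition \ref{onescale}. Take $\tau>0$ such that $d(f^tz,z)\le\ep/2$ for all $z\in X$ and $0\le t\le\tau$.

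Apply the hypothesis with $\ep/2$ and $T=n\tau$, and put $s_j'=\lceil s_j/\tau\rceil$. Then
$$n\le s'_{j+1}-s'_j\le n+1+\Gamma_{\ep/2}(n\tau)/\tau,$$
and $d(f^{(s_j'+l)\tau}z,f^{l\tau}x_j)\le\ep$ for all integers $0\le l<n$. So the map $f^\tau$ has $G(n,\ep)\le2+\Gamma_{\ep/2}(n\tau)/\tau$ for large $n$. It also satisfies \eqref{avoid} with the same $\delta$. By Proposition \ref{onescale}, $h(f^\tau)>0$, and the entropy of the semiflow is $h(f^\tau)/\tau$.
\end{proof}

\end{document}
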